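\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amsfonts}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\pol}[2]{#1\langle #2 \rangle}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\pbZ}{\mathfrak{Z}}
\newcommand{\pbE}{\mathfrak{E}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\mv}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Decidability Results for Noncommutative Polynomial Automata,
HDT0L Systems with Multiplicities, and Random Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
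This paper is about two decision problems for automata whose registers hold polynomials in noncommuting variables and are updated by sums and products: Zeroness~($\pbZ$) and Equivalence~($\pbE$).
The second one is the sequence equivalence problem for HDT0L systems with multiplicities.

Say that an automaton has finite width if there is a bound on the number of distinct lengths of the words that a register can hold at one time.
The lengths themselves and the number of words may be unbounded, and registers may be copied freely.
We prove that $\pbZ$ is decidable for automata of finite width over every computable field, even when the bound is not given.
We deduce that $\pbE$ is decidable for two automata with non-negative rational coefficients as soon as one of them has boundedly many output lengths per input.
In particular, one can decide whether a compatible random substitution and an arbitrary one generate the same sequence of probability distributions.
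The proofs rest on an Ehrenfeucht compactness theorem for homogeneous polynomials, which we derive from the basis theorem for partial difference equations.
Decidability was previously known for commuting registers, for registers that hold a single word, and for one-sided linear updates.
We do not settle $\pbZ$ and $\pbE$ for automata of infinite width.
\end{abstract}

\section{Introduction}

\subsection{Notation and definitions}

The set of non-negative integers is denoted $\bN$.
We fix a field $K$ and a finite alphabet $\Sigma$.
In every statement about algorithms, $K$ is assumed to be \emph{computable}: its elements can be enumerated, its operations are computable, and equality is decidable.

\subsubsection{Polynomials}

Let $Z$ be a finite alphabet.
We write $Z^\star$ for the set of words over $Z$, $\mv$ for the empty word, and $|w|$ for the length of a word $w$.
The \emph{free algebra} $\pol{K}{Z}$ consists of the finite $K$-linear combinations of words over $Z$, with the product that extends concatenation.
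Its elements are called \emph{polynomials}.
The \emph{support} $\supp(p)$ of a polynomial $p$ is the set of words that have a non-zero coefficient in $p$.

Let $Y$ be a finite alphabet disjoint from $\Sigma$.
Given $g \in \pol{K}{\Sigma \cup Y}$ and a function $c$ that maps each element of $Y$ to a polynomial,
$g[c]$ denotes the result of substituting $c(y)$ for every $y \in Y$ in $g$.
The function $g \mapsto g[c]$ is an algebra homomorphism that fixes the letters of $\Sigma$.

\subsubsection{Weights}

A \emph{weight} is a function $\omega\colon \Sigma \to \bN$ that vanishes on at most one letter.
It is extended additively to words.
The main example is the length.
A polynomial $p \in \pol{K}{\Sigma}$ is \emph{$\omega$-homogeneous of weight $d$} if $\omega(w) = d$ for every $w \in \supp(p)$.
The \emph{$\omega$-width} of $p$ is the cardinality of $\omega(\supp(p))$.
Thus, the $\omega$-width of $p$ is at most $m$ if, and only if, $p$ is a sum of $m$ $\omega$-homogeneous polynomials, some of which may be zero.

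\subsubsection{Automata}

Let $Y$ be a finite set of \emph{registers}, disjoint from $\Sigma$, and let $T \subseteq Y$.
The elements of $T$ are called \emph{tails}.
A polynomial in $\pol{K}{\Sigma \cup Y}$ is \emph{admissible} if, in each word of its support, no letter other than the last one is a tail.
A \emph{configuration} is a function $c \colon Y \to \pol{K}{\Sigma}$.
An \emph{update} is a function $P\colon Y \to \pol{K}{\Sigma \cup Y}$ such that $P(y)$ is admissible for every $y \in T$ and $P(y)$ contains no tail for every $y \in Y \setminus T$.
If $T$ is empty then these conditions are void.
Tails are an optional feature: their use is restricted, and in exchange no assumption will be made about their contents.

A \emph{(noncommutative polynomial) automaton} is a tuple
$$
\cala = \left( \Delta, Y, T, c, (P_a)_{a \in \Delta}, f \right),
$$
where $\Delta$ is a finite input alphabet, $c$ is a configuration, each $P_a$ is an update, and $f$ is an admissible polynomial.
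For every configuration $d$ and every $a \in \Delta$, the configuration $d \cdot a$ is given by
$$
(d \cdot a)(y) = P_a(y)[d] \, .
$$
This extends to a right action of $\Delta^\star$.
The configurations $c \cdot w$ with $w \in \Delta^\star$ are called \emph{reachable}.
The \emph{output} of $\cala$ on $w$ is
$$
\cala(w) = f[c \cdot w] \in \pol{K}{\Sigma} \, .
$$

The \emph{$\omega$-width} of a configuration $d$ is the least $m \in \bN$ such that $d(y)$ has $\omega$-width at most $m$ for every $y \in Y \setminus T$.
The \emph{$\omega$-width} of $\cala$ is the supremum of the $\omega$-widths of its reachable configurations.
The \emph{output $\omega$-width} of $\cala$ is the supremum of the $\omega$-widths of its outputs.
We say that $\cala$ has \emph{finite width} (resp.\ \emph{finite output width}) if its $\omega$-width (resp.\ output $\omega$-width) is finite for some weight $\omega$.
An automaton over $\bQ$ is \emph{positive} if all coefficients in $c$, in the $P_a$, and in $f$ are non-negative.

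\subsection{Problems} \label{sec:problems}

The \emph{Zeroness problem} $\pbZ$ asks, given an automaton $\cala$ over $K$, whether $\cala(w) = 0$ for every $w \in \Delta^\star$.
Its restriction to automata of finite width is denoted $\pbZ_\fin$.

The \emph{Equivalence problem} $\pbE$ asks, given two positive automata $\cala$ and $\calb$ with the same input alphabet, whether $\cala(w) = \calb(w)$ for every $w \in \Delta^\star$.
Its restriction to the instances in which \emph{at least one} automaton has finite output width is denoted $\pbE_\fin$.
In $\pbZ_\fin$ and $\pbE_\fin$, neither the weight nor the bound is part of the instance.

An \emph{HDT0L system with multiplicities} consists of a polynomial $f \in \pol{\bQ}{Y}$, endomorphisms $(h_a)_{a \in \Delta}$ of $\pol{\bQ}{Y}$, and a homomorphism $c\colon \pol{\bQ}{Y} \to \pol{\bQ}{\Sigma}$, all with non-negative coefficients.
It maps $a_1 \cdots a_n$ to $c(h_{a_1}(\cdots h_{a_n}(f) \cdots))$.
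Each $h_a$ is a finite substitution, and the coefficients of the output count derivations.
Such a system is the positive automaton without tails given by $P_a(y) = h_a(y)$ (see Lemma~\ref{lem:backward}).
Ordinary HDT0L systems are those in which $f$ and the images of the letters are single words.

A \emph{random substitution} \cite{EichhorstS80, GodrecheL89, RustS18} $\vartheta$ assigns to each letter of $\Sigma$ a finitely supported probability distribution on the non-empty words over $\Sigma$.
We assume that the probabilities are rational.
To apply $\vartheta$ to a word, one replaces its letters independently.
We say that $\vartheta$ is \emph{compatible} if, for each letter, all possible images are rearrangements of one word.
We say that $\vartheta$ is \emph{geometrically compatible} with positive real tile lengths $(\lambda_x)_{x \in \Sigma}$ if there is a real number $\rho$ such that, for each letter $x$, every possible image of $x$ has total tile length $\rho \lambda_x$.
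The standard example of both notions is the random Fibonacci substitution \cite{GodrecheL89}:
$x$ is replaced with $xy$ or $yx$, with probabilities $p$ and $1 - p$, and $y$ is replaced with $x$.

\subsection{Organization of the paper}

Section~\ref{sec:general} collects some elementary facts about automata.
Section~\ref{sec:difference} translates equations over $\pol{K}{\Sigma}$ into partial difference equations, and establishes the following compactness property over an arbitrary field.

\begin{theorem} \label{th:compact}
Let $m \ge 1$ and let $S \subseteq \pol{K}{\Sigma \cup Y}$ be a set of admissible polynomials.
There exists a finite $S_0 \subseteq S$ such that, for every weight $\omega$ and every configuration $c$ of $\omega$-width at most $m$,
if $g[c] = 0$ for all $g \in S_0$ then $g[c] = 0$ for all $g \in S$.
\end{theorem}

Section~\ref{sec:decide} contains the proofs of our main results:

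\begin{theorem} \label{th:Z}
$\pbZ_\fin$ is decidable over every computable field.
More precisely, there is an algorithm for $\pbZ$ that never gives a wrong answer and that halts on every automaton of finite width.
\end{theorem}

\begin{theorem} \label{th:E}
$\pbE_\fin$ is decidable.
\end{theorem}

\begin{corollary} \label{cor:random}
The following problem is decidable.
The instance consists of two words $u$, $v \in \Sigma^\star$ and two finite families $(\vartheta_a)_{a \in \Delta}$ and $(\eta_a)_{a \in \Delta}$ of random substitutions.
The $\vartheta_a$ are all compatible, or all geometrically compatible with the same tile lengths; the $\eta_a$ are arbitrary.
The question is whether the random words $\vartheta_{a_1}(\cdots \vartheta_{a_n}(u) \cdots)$ and $\eta_{a_1}(\cdots \eta_{a_n}(v) \cdots)$ have the same distribution for every $a_1 \cdots a_n \in \Delta^\star$.
\end{corollary}

Section~\ref{sec:open} lists the cases that we leave open.

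\subsection{Contribution}

Table~\ref{tab:prev} compares our results with the closest earlier ones.
The letter $\mathrm{D}$ means decidable, $\mathrm{U}$ means undecidable, and boldface marks what is proven here.
The problems in the first three rows are all special cases of $\pbZ_\fin$.
Theorem~\ref{th:Z} allows their distinctive features to be combined: sums, noncommutative products, and copying of registers.
To our knowledge, Corollary~\ref{cor:random} is new even for a single pair of compatible random substitutions.
The fourth row recalls that forgetting multiplicities quickly leads to undecidability.
It also destroys compactness \cite{Lawrence86}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Problem & Status & Reference(s) \\
\hline
$\pbZ$ over $\bQ$ with $\Sigma$ empty (commuting registers) & $\mathrm{D}$ & \cite{BenediktDSW17} \\
$\pbE$ for ordinary HDT0L systems & $\mathrm{D}$ & \cite{CulikK86, Ruohonen86, Honkala00} \\
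$\pbZ$ over $\bQ$ with $T = Y$ (weighted finite transducers) & $\mathrm{D}$ & \cite{HarjuK91} \\
Set equivalence of finite substitutions on $ab^\star c$ & $\mathrm{U}$ & \cite{KarhumakiL03} \\
\hline
$\pbZ_\fin$ & $\mathbf{D}$ & Theorem~\ref{th:Z} \\
$\pbE_\fin$ & $\mathbf{D}$ & Theorem~\ref{th:E} \\
Is the $\omega$-width at most $m$? & $\mathbf{D}$ & Proposition~\ref{prop:width} \\
\hline
$\pbZ$ and $\pbE$ without restriction & ? & \\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:prev} Earlier and new results.}
\end{table}

Theorem~\ref{th:compact} extends Ehrenfeucht's conjecture, proven by Albert and Lawrence \cite{AlbertL85} and by Guba \cite{Guba86}.
That conjecture is the case where each element of $S$ is a difference of two words and each $c(y)$ is a word.
Our algorithm follows a known pattern: pull the output equation back along longer and longer inputs until the resulting chain of systems is seen to stall \cite{CulikK86, Honkala00, BenediktDSW17}.

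In the usual form of this method, words are represented faithfully by matrices of fixed size, and the chain stalls by Hilbert's basis theorem.
That is no longer possible when sums are allowed.
Indeed, by the Amitsur--Levitzki theorem \cite{AmitsurL50}, the non-zero homogeneous polynomial
$$
\sum_{\pi} \sgn(\pi) \, x^{\pi(1)} y \, x^{\pi(2)} y \cdots x^{\pi(2d)} y \,,
$$
where $\pi$ ranges over the permutations of $\{1, \dotsc, 2d\}$, vanishes on all pairs of $d$-by-$d$ matrices.
Makarov \cite{Makarov22} discusses the same obstacle for unambiguous grammars.

We replace matrices with the \emph{letterplace} encoding, in which a word becomes a commutative monomial that records the position of each letter.
La Scala and Levandovskyy \cite{LaScalaL13} use this encoding, together with the shift of positions, to compute noncommutative Gr\"obner bases.
The step that we add is to introduce \emph{one formal shift for each unknown}, which stands for the shift by its unknown length.
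An equation over $\pol{K}{\Sigma}$ then becomes a single partial difference equation that serves for all lengths at once.

\section{General results} \label{sec:general}

This section contains three lemmas about automata.
The last one turns a hypothesis on outputs into a hypothesis on registers.

Let $(P_a)_{a \in \Delta}$ be a family of updates.
For every $g \in \pol{K}{\Sigma \cup Y}$, define polynomials $g_w$ by $g_\mv = g$ and $g_{aw} = g_w[P_a]$, where $a \in \Delta$ and $w \in \Delta^\star$.

\begin{lemma} \label{lem:backward}
For every configuration $d$ and every $w \in \Delta^\star$, we have $g_w[d] = g[d \cdot w]$.
If $g$ is admissible then so is $g_w$.
\end{lemma}

\begin{proof}
The homomorphisms $g \mapsto g[P_a][d]$ and $g \mapsto g[d \cdot a]$ agree on $\Sigma \cup Y$, so they are equal.
By induction on the length of the word,
$$
g_{aw}[d] = g_w[P_a][d] = g_w[d \cdot a] = g[d \cdot aw] \, .
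$$
Substituting $P_a$ into a non-empty admissible word gives a product of polynomials without tails, followed by one admissible polynomial.
Such a product is admissible, whence the second assertion.
\end{proof}

\begin{lemma} \label{lem:difference}
Given automata $\cala$ and $\calb$ with the same input alphabet, one can compute an automaton whose output on each $w$ is $\cala(w) - \calb(w)$.
For every weight $\omega$, its $\omega$-width is the maximum of those of $\cala$ and $\calb$.
\end{lemma}

\begin{proof}
Take the disjoint union of the two sets of registers, and subtract the output polynomial of $\calb$ from that of $\cala$.
\end{proof}

\begin{lemma} \label{lem:trim}
Given a positive automaton $\cala$, one can compute a positive automaton $\cala'$ that has the same outputs and the following property.
For every weight $\omega$ and every $m \ge 1$, if the output $\omega$-width of $\cala$ is at most $m$ then the $\omega$-width of $\cala'$ is at most $m$.
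\end{lemma}

\begin{proof}
We keep track of the set of non-zero registers, and discard the registers that can no longer influence the output.

Let $Q \subseteq Y$ and let $g \in \pol{\bQ}{\Sigma \cup Y}$.
Write $g|_Q$ for the polynomial obtained from $g$ by setting the registers outside $Q$ to zero, and $\reg(g)$ for the set of registers that occur in $g$.
For a configuration $d$, put $N(d) = \{ y \in Y : d(y) \ne 0 \}$.
We have $g[d] = g|_{N(d)}[d]$.
If $g$ and $d$ have non-negative coefficients then no cancellation occurs, so $g[d] \ne 0$ if, and only if, $g|_{N(d)} \ne 0$.
Hence, every reachable configuration $d$ satisfies
$$
N(d \cdot a) = \delta(N(d), a) \,, \qquad \text{where} \quad \delta(Q, a) = \left\{ y \in Y : P_a(y)|_Q \ne 0 \right\} .
$$

Put
$$
U(Q) = \bigcup_{v \in \Delta^\star} \reg \left( f_v|_Q \right) .
$$
The polynomial $f_{av}|_Q$ is obtained from $f_v|_{\delta(Q, a)}$ by replacing each register $y'$ with $P_a(y')|_Q$, which is non-zero and has non-negative coefficients.
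Therefore, $\reg(f_{av}|_Q)$ is the union of the sets $\reg(P_a(y')|_Q)$ with $y' \in \reg(f_v|_{\delta(Q, a)})$.
It follows that $(U(Q))_{Q \subseteq Y}$ is the least solution of the finite system
\begin{equation} \label{eq:useful}
U(Q) = \reg(f|_Q) \cup \bigcup_{a \in \Delta} \; \bigcup_{y' \in U(\delta(Q, a))} \reg \left( P_a(y')|_Q \right) ,
\end{equation}
and thus it is computable.

The automaton $\cala'$ has no tails.
Its registers are $e_Q$ for $Q \subseteq Y$, and $(y, Q)$ for $Q \subseteq Y$ and $y \in U(Q)$.
If $\reg(g|_Q) \subseteq U(Q)$, let $g^Q$ denote $g|_Q$ with each register $y$ renamed $(y, Q)$.
The updates and the output polynomial of $\cala'$ are
\begin{gather*}
P'_a(e_{Q'}) = \sum_{Q \,:\, \delta(Q, a) = Q'} e_Q \,, \qquad
P'_a(y', Q') = \sum_{Q \,:\, \delta(Q, a) = Q'} e_Q \, P_a(y')^Q \,, \\
f' = \sum_{Q \subseteq Y} e_Q \, f^Q \, .
\end{gather*}
They are well defined by Equation~\eqref{eq:useful}.
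With each reachable configuration $d$ of $\cala$, associate the configuration $d'$ of $\cala'$ in which $e_{N(d)}$ holds $1$, each register $(y, N(d))$ holds $d(y)$, and all other registers hold $0$.
When the sums above are evaluated at $d'$, only a term with $Q = N(d)$ can be non-zero.
Hence, $d' \cdot a = (d \cdot a)'$ and $f'[d'] = f[d]$.
Taking $c'$ as the initial configuration, we see that $\cala'$ has the same outputs as $\cala$.

It remains to bound the width.
Let $d = c \cdot w$, let $Q = N(d)$, and let $y \in U(Q)$.
There exist $v \in \Delta^\star$ and words $\mu$, $\nu$ over $\Sigma \cup Q$ such that $\mu y \nu \in \supp(f_v)$.
The polynomials $\mu[d]$ and $\nu[d]$ are non-zero, so we may pick words $\alpha$ and $\beta$ in their respective supports.
By positivity and Lemma~\ref{lem:backward},
$$
\alpha \supp(d(y)) \, \beta \subseteq \supp \left( f_v[d] \right) = \supp \left( \cala(wv) \right) .
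$$
Hence, the $\omega$-width of $d(y)$ is at most that of $\cala(wv)$.
The remaining registers of $d'$ hold $0$ or $1$, which have $\omega$-width at most $1$.
\end{proof}

\section{Partial difference equations} \label{sec:difference}

In this section, we prove Theorem~\ref{th:compact}.
The intermediate Proposition~\ref{prop:key} is also what the algorithms rely on.

\subsection{The basis theorem}

Let $Z$ and $V$ be finite sets, and let $\Theta$ be the additive monoid $\bN^Z$.
Consider the \emph{commutative} polynomial ring
$$
R = K \left[ u_{z, \theta} : z \in V, \; \theta \in \Theta \right] .
$$
For each $\theta \in \Theta$, let $\sigma_\theta$ be the $K$-algebra endomorphism of $R$ given by $\sigma_\theta(u_{z, \theta'}) = u_{z, \theta + \theta'}$.
An ideal $J$ of $R$ is called \emph{perfect} if it satisfies the following two conditions:
\begin{enumerate}
\item $\sigma_\theta(J) \subseteq J$ for every $\theta \in \Theta$.
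\item For all $r \in R$, $\ell \ge 1$, and $\theta_1$, \ldots, $\theta_\ell \in \Theta$ (not necessarily distinct),
if $\sigma_{\theta_1}(r) \cdots \sigma_{\theta_\ell}(r) \in J$ then $r \in J$.
\end{enumerate}
The smallest perfect ideal that contains a set $G \subseteq R$ is denoted $\perf(G)$.

The ring $R$ is the ring of partial difference polynomials over $K$, in finitely many difference indeterminates and with finitely many commuting shifts that act trivially on $K$.
The next theorem is the only external result that our proofs use.
It is due to Ritt and Raudenbush \cite{RittR39} for one shift; for several shifts, see \cite[Section~2.5]{Levin08}.

\begin{theorem}[\cite{RittR39, Levin08}] \label{th:RR}
Every ascending chain of perfect ideals of $R$ is eventually constant.
\end{theorem}

\begin{lemma} \label{lem:re}
There is an algorithm that, given a finite $G \subseteq R$, enumerates $\perf(G)$.
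\end{lemma}

\begin{proof}
The set $\perf(G)$ is the closure of $G \cup \{ 0 \}$ under four rules:
add two elements; multiply an element by a member of $R$; apply some $\sigma_\theta$; and pass from $\sigma_{\theta_1}(r) \cdots \sigma_{\theta_\ell}(r)$ to $r$.
Each rule has at most two premises.
Since $K$ is computable, the instances of the rules can be enumerated, and hence so can the finite derivations.
\end{proof}

\subsection{Letters and places}

Let $\omega$ be a weight.
Consider the commutative polynomial ring
$$
C = K \left[ \xi_{x, i} : x \in \Sigma, \; i \in \bN \right]
$$
and its $K$-algebra endomorphism $\sigma$ given by $\sigma(\xi_{x, i}) = \xi_{x, i + 1}$.
Note that $C$ is an integral domain and that $\sigma$ is injective.
Let $\varphi \colon \pol{K}{\Sigma} \to C$ be the linear function such that $\varphi(\mv) = 1$ and
$$
\varphi(x_1 x_2 \cdots x_n) = \prod_{j = 1}^n \xi_{x_j, \, \omega(x_1 \cdots x_{j - 1})}
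$$
for all $x_1$, \ldots, $x_n \in \Sigma$.
When $\omega$ is the length, $\varphi$ is the letterplace encoding \cite{LaScalaL13}.

\begin{lemma} \label{lem:place}
The function $\varphi$ is injective.
If $p \in \pol{K}{\Sigma}$ is $\omega$-homogeneous of weight $d$ then
\begin{equation} \label{eq:twist}
\varphi(pq) = \varphi(p) \, \sigma^d(\varphi(q))
\end{equation}
for every $q \in \pol{K}{\Sigma}$.
\end{lemma}

\begin{proof}
Call $\omega(x_1 \cdots x_{j - 1})$ the \emph{place} of the $j$th letter of $w = x_1 \cdots x_n$.
The monomial $\varphi(w)$ tells how many times each letter occurs at each place.
Places are non-decreasing from left to right.
Among the letters that share a place, all but possibly the last one have weight zero, and there is at most one letter of weight zero in $\Sigma$.
Thus, $w$ is recovered by sorting its letters by place, with the letter of weight zero first in case of a tie.
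Distinct words are therefore mapped to distinct monomials, so $\varphi$ is injective.

Equation~\eqref{eq:twist} is immediate when $p$ is a word of weight $d$ and $q$ is any word.
The general case follows by bilinearity.
\end{proof}

\subsection{Trading lengths for shifts}

Let $Y$ be a set of registers, let $T \subseteq Y$ be the set of tails, and let $m \ge 1$.
For each $y \in Y \setminus T$, introduce $m$ new symbols $y^{(1)}$, \ldots, $y^{(m)}$.
Put
$$
Z = \Sigma \cup \left\{ y^{(i)} : y \in Y \setminus T, \; 1 \le i \le m \right\}
\qquad \text{and} \qquad
V = Z \cup T \,,
$$
and let $\Theta$ and $R$ be as above.
For every word $v$ over $Z$, let $\pi(v) \in \Theta$ be the vector that counts the occurrences of each letter in $v$.

Let $g \in \pol{K}{\Sigma \cup Y}$ be admissible.
Replacing each $y \in Y \setminus T$ with $y^{(1)} + \cdots + y^{(m)}$ yields a polynomial $\tilde g \in \pol{K}{V}$.
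In each word $z_1 \cdots z_n$ of its support, the letters $z_1$, \ldots, $z_{n - 1}$ belong to $Z$.
Define $\Phi(g) \in R$ by replacing each such word in $\tilde g$ with the monomial
$$
\prod_{j = 1}^n u_{z_j, \, \pi(z_1 \cdots z_{j - 1})} \, .
$$
For instance, if $m = 1$ and if $y$ and $z$ are not tails then, dropping superscripts, we get
$$
\Phi(yz - zy) = u_{y, 0} \, u_{z, \pi(y)} - u_{z, 0} \, u_{y, \pi(z)} \, .
$$
The polynomial $\Phi(g)$ is computable from $g$ and $m$.
It does not depend on any weight or configuration.

\begin{proposition} \label{prop:key}
Let $\omega$ be a weight and let $c$ be a configuration of $\omega$-width at most $m$.
There exists a perfect ideal $J$ of $R$ such that, for every admissible $g$,
$$
g[c] = 0 \iff \Phi(g) \in J \, .
$$
\end{proposition}

\begin{proof}
Define $\tilde c \colon V \to \pol{K}{\Sigma}$ as follows.
Put $\tilde c(x) = x$ for $x \in \Sigma$ and $\tilde c(t) = c(t)$ for $t \in T$.
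For each $y \in Y \setminus T$, choose $\omega$-homogeneous polynomials $\tilde c(y^{(1)})$, \ldots, $\tilde c(y^{(m)})$ whose sum is $c(y)$.
Then, substituting $\tilde c$ into $\tilde g$ gives $g[c]$.
For each $z \in Z$, choose $d_z \in \bN$ such that $\tilde c(z)$ is $\omega$-homogeneous of weight $d_z$; any choice will do if $\tilde c(z) = 0$.
For every $\theta \in \Theta$, put
$$
\| \theta \| = \sum_{z \in Z} \theta(z) \, d_z \, .
$$
Let $\psi \colon R \to C$ be the $K$-algebra homomorphism given by
$$
\psi(u_{z, \theta}) = \sigma^{\| \theta \|} \left( \varphi(\tilde c(z)) \right) ,
$$
and let $J$ be its kernel.

First, we check that $J$ is perfect.
Since $\| \cdot \|$ is additive, the identity
$$
\psi \circ \sigma_\theta = \sigma^{\| \theta \|} \circ \psi
$$
holds on the indeterminates, and hence on $R$.
It implies $\sigma_\theta(J) \subseteq J$.
If $\sigma_{\theta_1}(r) \cdots \sigma_{\theta_\ell}(r) \in J$ then it also gives
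$$
\prod_{i = 1}^\ell \sigma^{\| \theta_i \|}(\psi(r)) = 0 \, .
$$
As $C$ is an integral domain and $\sigma$ is injective, we obtain $\psi(r) = 0$.

Second, let $z_1 \cdots z_n \in \supp(\tilde g)$.
For $j < n$, the letter $z_j$ belongs to $Z$, so $\tilde c(z_j)$ is $\omega$-homogeneous of weight $d_{z_j}$.
Repeated use of Equation~\eqref{eq:twist} yields
$$
\varphi \left( \tilde c(z_1) \cdots \tilde c(z_n) \right)
= \prod_{j = 1}^n \sigma^{d_{z_1} + \cdots + d_{z_{j - 1}}} \left( \varphi(\tilde c(z_j)) \right)
= \psi \left( \prod_{j = 1}^n u_{z_j, \, \pi(z_1 \cdots z_{j - 1})} \right) .
$$
No assumption on $\tilde c(z_n)$ is needed, which is why $z_n$ may be a tail.
By linearity,
$$
\varphi(g[c]) = \psi(\Phi(g)) \, .
$$
Since $\varphi$ is injective, $g[c] = 0$ is equivalent to $\Phi(g) \in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
There exists a finite $S_0 \subseteq S$ such that $\Phi(S) \subseteq \perf(\Phi(S_0))$.
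Otherwise, adding elements of $S$ one at a time would produce an infinite strictly ascending chain of perfect ideals, contrary to Theorem~\ref{th:RR}.

Let $c$ be a configuration of $\omega$-width at most $m$ on which $S_0$ vanishes, and let $J$ be as in Proposition~\ref{prop:key}.
We have $\Phi(S_0) \subseteq J$.
Since $J$ is perfect, we get $\Phi(S) \subseteq J$, so $S$ vanishes on $c$.
\end{proof}

\section{Decision procedures} \label{sec:decide}

In this section, we prove Theorems~\ref{th:Z} and~\ref{th:E} and Corollary~\ref{cor:random}.

\subsection{Automata of known width}

The ideals in Theorem~\ref{th:RR} can only be enumerated, and we have no way of recognizing the point from which a chain is constant.
However, a single step at which the chain stalls is enough for our purpose.

Let $(P_a)_{a \in \Delta}$ be a finite family of updates, let $F$ be a finite set of admissible polynomials, and let $n \in \bN$.
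A configuration $d$ is called \emph{$(F, n)$-null} if $g[d \cdot w] = 0$ for every $g \in F$ and every $w \in \Delta^\star$ with $|w| \le n$.

\begin{lemma} \label{lem:stall}
Given $(P_a)_{a \in \Delta}$, $F$, and $m \ge 1$, one can compute $n \in \bN$ with the following property.
For every weight $\omega$, every $(F, n)$-null configuration $d$ of $\omega$-width at most $m$, and every $a \in \Delta$, the configuration $d \cdot a$ is $(F, n)$-null.
\end{lemma}

\begin{proof}
For each $n \in \bN$, put
$$
F_n = \left\{ g_w : g \in F, \; w \in \Delta^\star, \; |w| \le n \right\} .
$$
This set is finite and computable.
By Lemma~\ref{lem:backward}, its elements are admissible, and a configuration is $(F, n)$-null if, and only if, $F_n$ vanishes on it.
The ideals $\perf(\Phi(F_n))$ form an ascending chain.
By Theorem~\ref{th:RR}, there exists $n$ such that
\begin{equation} \label{eq:stall}
\Phi(F_{n + 1}) \subseteq \perf(\Phi(F_n)) \, .
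\end{equation}
Such an $n$ can be found by running the enumerations of Lemma~\ref{lem:re} for all $n$ in parallel, until one of them has listed all elements of the corresponding finite set $\Phi(F_{n + 1})$.

Let $d$ be $(F, n)$-null and of $\omega$-width at most $m$.
Let $J$ be the perfect ideal that Proposition~\ref{prop:key} associates with $d$.
We have $\Phi(F_n) \subseteq J$, so $\Phi(F_{n + 1}) \subseteq J$ by Equation~\eqref{eq:stall}.
Hence, $d$ is $(F, n + 1)$-null, and thus $d \cdot a$ is $(F, n)$-null.
\end{proof}

\begin{proposition} \label{prop:known}
Given an automaton $\cala$ and $m \ge 1$, one can compute $n \in \bN$ with the following property.
If $\cala$ has $\omega$-width at most $m$ for some weight $\omega$, and if $\cala(w) = 0$ whenever $|w| \le n$, then $\cala(w) = 0$ for every $w \in \Delta^\star$.
Moreover, $n$ does not depend on the initial configuration.
\end{proposition}

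\begin{proof}
Apply Lemma~\ref{lem:stall} with $F = \{ f \}$.
Under the stated assumptions, the initial configuration is $(F, n)$-null and all reachable configurations have $\omega$-width at most $m$.
By induction on the length of the input, all reachable configurations are $(F, n)$-null.
In particular, $f$ vanishes on them.
\end{proof}

\subsection{Testing the width}

Let us now show that the hypothesis of Proposition~\ref{prop:known} is itself decidable.
To this end, we express it by equations.

Let $\omega$ be a weight and let $m \ge 1$.
Let $K' = K(s_0, \dotsc, s_m)$ be the field of rational functions in $m + 1$ commuting indeterminates; it is computable if $K$ is.
Let $\#$ be a new letter, and put $\omega(\#) = 1$.
For $0 \le j \le m$, let $\tau_j$ be the $K'$-algebra automorphism of $\pol{K'}{\Sigma}$ that maps each $x \in \Sigma$ to $s_j^{\omega(x)} x$.
For polynomials $q_0$, \ldots, $q_m$, put
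$$
A(q_0, \dotsc, q_m) = \sum_{\kappa} \sgn(\kappa) \, q_{\kappa(0)} \, \# \, q_{\kappa(1)} \, \# \cdots \# \, q_{\kappa(m)} \,,
$$
where $\kappa$ ranges over the permutations of $\{ 0, \dotsc, m \}$.

\begin{lemma} \label{lem:alternate}
A polynomial $p \in \pol{K}{\Sigma}$ has $\omega$-width at most $m$ if, and only if, $A(\tau_0(p), \dotsc, \tau_m(p)) = 0$.
\end{lemma}

\begin{proof}
The linear function $q_0 \otimes \cdots \otimes q_m \mapsto q_0 \# \cdots \# q_m$ is injective on the $(m + 1)$th tensor power of $\pol{K'}{\Sigma}$, because $\# \notin \Sigma$.
Moreover, in any characteristic, the tensor $\sum_\kappa \sgn(\kappa) \, q_{\kappa(0)} \otimes \cdots \otimes q_{\kappa(m)}$ is zero if, and only if, the $q_j$ are linearly dependent.
Indeed, it is an alternating multilinear function of the $q_j$, and its terms are linearly independent when the $q_j$ are.
It thus suffices to determine when $\tau_0(p)$, \ldots, $\tau_m(p)$ are linearly dependent over $K'$.

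Let $\ell$ be the $\omega$-width of $p$.
Write $p = p_1 + \cdots + p_\ell$, where the $p_i$ are non-zero and $\omega$-homogeneous of pairwise distinct weights $d_i$.
The $p_i$ have disjoint supports, so they are linearly independent over $K'$, and
$$
\tau_j(p) = \sum_{i = 1}^\ell s_j^{d_i} p_i \, .
$$
Every square minor of the matrix $\bigl( s_j^{d_i} \bigr)$ is non-zero, since the terms of its expansion are distinct monomials.
Hence, the $\tau_j(p)$ span a space of dimension $\min(\ell, m + 1)$.
They are dependent exactly when $\ell \le m$.
\end{proof}

\begin{proposition} \label{prop:width}
Given an automaton $\cala$, a weight $\omega$, and $m \ge 1$, one can decide whether the $\omega$-width of $\cala$ is at most $m$.
\end{proposition}

\begin{proof}
Tails affect neither the width nor the contents of the other registers, so we may delete them.

We work over the field $K'$ and the alphabet $\Sigma \cup \{ \# \}$, with registers $(y, j)$ for $y \in Y$ and $0 \le j \le m$.
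Put $c'(y, j) = \tau_j(c(y))$.
Let $P'_a(y, j)$ be obtained from $P_a(y)$ by replacing each $x \in \Sigma$ with $s_j^{\omega(x)} x$ and each register $y'$ with $(y', j)$.
By induction on $|w|$,
$$
(c' \cdot w)(y, j) = \tau_j \left( (c \cdot w)(y) \right) .
$$
Since $\tau_j$ preserves supports, $c' \cdot w$ and $c \cdot w$ have the same $\omega$-width.
Put
$$
F = \left\{ A \bigl( (y, 0), \dotsc, (y, m) \bigr) : y \in Y \right\} .
$$
By Lemma~\ref{lem:alternate}, $F$ vanishes on $c' \cdot w$ if, and only if, that common width is at most $m$.

Compute $n$ from $(P'_a)_{a \in \Delta}$, $F$, and $m$ as in Lemma~\ref{lem:stall}.
We claim that the following two assertions are equivalent:
\begin{enumerate}
\item The $\omega$-width of $\cala$ is at most $m$.
\item The $\omega$-width of $c \cdot w$ is at most $m$ whenever $|w| \le n$.
\end{enumerate}
The second one can be checked directly, so the claim implies the proposition.

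The first assertion trivially implies the second.
Conversely, the second assertion means that $c'$ is $(F, n)$-null.
Assume that $c' \cdot w$ is $(F, n)$-null for some $w$.
Then, $F$ vanishes on $c' \cdot w$, so $c' \cdot w$ has $\omega$-width at most $m$.
Lemma~\ref{lem:stall} now shows that $c' \cdot wa$ is $(F, n)$-null for every $a \in \Delta$.
By induction, $F$ vanishes on $c' \cdot w$ for every $w$, which is the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Z}]
Enumerate the pairs $(\omega, m)$, where $\omega$ is a weight and $m \ge 1$.
For each of them, use Proposition~\ref{prop:width} to decide whether the $\omega$-width of $\cala$ is at most $m$.
The search succeeds if, and only if, $\cala$ has finite width.
When it does, compute $n$ as in Proposition~\ref{prop:known} and evaluate $\cala$ on all words of length at most $n$.
The answer is yes if, and only if, all these outputs are zero.
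\end{proof}

\subsection{Multiplicities and probabilities}

\begin{proof}[Proof of Theorem~\ref{th:E}]
Let $(\cala, \calb)$ be an instance of $\pbE_\fin$.
Compute $\cala'$ and $\calb'$ as in Lemma~\ref{lem:trim}, and then their difference $\mathcal{D}$ as in Lemma~\ref{lem:difference}.
Run two procedures in parallel.
The first one searches for a word $w$ such that $\cala(w) \ne \calb(w)$.
The second one is the algorithm of Theorem~\ref{th:Z}, applied to $\mathcal{D}$.
Neither can give a wrong answer, so we only have to prove that one of them halts.

If $\cala$ and $\calb$ are not equivalent then the first procedure halts.
Assume that they are equivalent.
By hypothesis, one of them has output $\omega$-width at most $m$, for some weight $\omega$ and some $m \ge 1$.
As their outputs coincide, so does the other.
Hence, $\cala'$, $\calb'$, and $\mathcal{D}$ have $\omega$-width at most $m$, and the second procedure halts.
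\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Identify a finitely supported distribution on $\Sigma^\star$ with the polynomial in $\pol{\bQ}{\Sigma}$ whose coefficients are the probabilities.
Let $h_a$ be the endomorphism of $\pol{\bQ}{\Sigma}$ that maps each letter $x$ to the distribution of $\vartheta_a(x)$.
Since letters are replaced independently, applying $\vartheta_a$ to a random word with distribution $p$ gives a random word with distribution $h_a(p)$.

Let $Y = \{ \bar x : x \in \Sigma \}$ be a copy of $\Sigma$, and let $\bar p \in \pol{\bQ}{Y}$ denote the copy of $p \in \pol{\bQ}{\Sigma}$.
Let $\cala$ be the positive automaton without tails given by $c(\bar x) = x$, $P_a(\bar x) = \overline{h_a(x)}$, and $f = \bar u$.
By Lemma~\ref{lem:backward},
$$
\cala(a_1 \cdots a_n) = h_{a_1}(\cdots h_{a_n}(u) \cdots) \,,
$$
which is the distribution of $\vartheta_{a_1}(\cdots \vartheta_{a_n}(u) \cdots)$.
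Construct $\calb$ from $v$ and the $\eta_a$ in the same way.
By Theorem~\ref{th:E}, it suffices to show that $\cala$ has finite output width.

First, assume that the $\vartheta_a$ are compatible.
By induction on $n$, the words in the support of $\cala(a_1 \cdots a_n)$ are rearrangements of one another, so they have the same length.

Second, assume that the $\vartheta_a$ are geometrically compatible with tile lengths $\lambda = (\lambda_x)_{x \in \Sigma}$.
Each $\vartheta_a$ multiplies total tile lengths by a constant, so the words in the support of $\cala(a_1 \cdots a_n)$ have the same total tile length.
Let $\Lambda$ be the set of vectors in $\bZ^\Sigma$ that are orthogonal to $\lambda$.
The real vectors orthogonal to $\Lambda$ form a subspace that is defined over $\bQ$ and contains $\lambda$.
Rational vectors are dense in this subspace, so it contains a vector $\omega$ with positive integer entries.
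If two words have the same total tile length then the difference of their letter counts lies in $\Lambda$, and thus they have the same weight under $\omega$.
Hence, the output $\omega$-width of $\cala$ equals $1$.
\end{proof}

\section{Open questions} \label{sec:open}

\subsection{Infinite width}

Our results fall short of deciding $\pbZ$ and $\pbE$ in general.
For instance, they do not cover a pair of arbitrary random substitutions, since the number of possible lengths may then grow with the number of iterations.
The obstacle lies in Equation~\eqref{eq:twist}: without homogeneity, its right-hand side needs one term for each homogeneous component of $p$.
Accordingly, the ring $R$ and the integer $n$ of Lemma~\ref{lem:stall} depend on $m$.
We also do not know whether one can decide if a given automaton has finite width.

\subsection{Trees and complexity}

Seidl, Maneth, and Kemper \cite{SeidlMK18} extended the decidability of HDT0L equivalence to deterministic transducers whose inputs are trees.
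Lemma~\ref{lem:stall} uses that inputs are words, and we do not know whether Theorem~\ref{th:Z} holds for trees.

Over $\bQ$, the problem $\pbZ_\fin$ is Ackermann-hard, because this is already so when $\Sigma$ is empty \cite{BenediktDSW17}.
Our algorithm relies on unbounded searches, and we have not determined its complexity.
It would be interesting to know whether the case of a single pair of compatible random substitutions has an elementary solution.

\end{document}
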